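\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\renewcommand{\k}{\Bbbk}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\surj}{\twoheadrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}

\title{Homological finiteness of polycyclic covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
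Theorems of Dwyer--Fried and Suciu--Yang--Zhao use complex jump loci to
decide which abelian covers of a finite complex have finite Betti numbers.
We extend this criterion to all virtually polycyclic covers, using
irreducible representations in positive characteristic. We also prove a
sharp gap theorem: the mod $p$ Betti numbers of the finite intermediate
covers are bounded when those of the cover itself are finite, and otherwise
grow along some tower at least like the $h$-th root of the degree, where $h$
is the Hirsch length. Both classes of deck groups are maximal. Among all
finitely generated groups, the complex criterion holds exactly for the
virtually abelian ones, and the boundedness criterion holds at all primes
exactly for the virtually polycyclic ones.
\end{abstract}

\maketitle

\section{Introduction}

A regular cover of a finite complex may well have infinite Betti numbers.
If the deck group is abelian, rank $1$ local systems on the base decide
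whether this happens. Here we treat non-abelian deck groups, and ask for
which of them a test of this kind exists.

\subsection{Covers and jump loci}
Throughout, $X$ is a connected CW-complex with finite $k$-skeleton,
$1\le i\le k$, and $\nu\colon \pi_1(X)\surj Q$ is an epimorphism, with
associated cover $X^\nu$. Each subgroup $U\le Q$ of finite index gives a
finite intermediate cover $X_U=X^\nu/U$. Following \cite{SYZ}, let
$\Omega^i_Q(X)$ be the set of classes $[\nu]$, modulo automorphisms of $Q$,
such that $b_j(X^\nu,\Q)<\infty$ for all $j\le i$.

For a field $\k$, let $\Irr(Q,\k)$ be the set of isomorphism classes of
finite-dimensional simple $\k Q$-modules, and put
\[
V^i(\nu,\k)=\{V\in\Irr(Q,\k)\mid H_j(X,V)\ne0\text{ for some }j\le i\}.
\]
If $Q$ is abelian, then $V^i(\nu,\C)$ is, up to the trivial character, the
intersection of the character group of $Q$ with the $i$-th characteristic
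variety of $X$. The main theorem of Suciu, Yang, and Zhao
\cite[Theorem B]{SYZ} says that, for abelian $Q$,
\begin{equation}\label{eq:syz}
[\nu]\in\Omega^i_Q(X)\iff V^i(\nu,\C)\text{ is finite}.
\end{equation}
The free abelian case goes back to Dwyer and Fried \cite{DF}; see also
\cite{PS10}.

\subsection{A criterion in positive characteristic}
Equivalence \eqref{eq:syz} already fails for the Heisenberg group
(Example~\ref{ex:heis}). The remedy is to change the characteristic. For a
prime $p$, consider the following conditions.
\begin{itemize}
\item[$(F_p)$] $b_j(X^\nu,\F_p)$ is finite for all $j\le i$.
\item[$(J_p)$] The set $V^i(\nu,\Fb_p)$ is finite.
\item[$(B_p)$] For each $j\le i$, the numbers $b_j(X_U,\F_p)$ are bounded
as $U$ ranges over the subgroups of finite index in $Q$.
\end{itemize}

\begin{thm}\label{thm:A}
Let $Q$ be virtually polycyclic, of Hirsch length $h\ge1$, and let $p$ be
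a prime. Then $(F_p)$, $(J_p)$, and $(B_p)$ are equivalent to each other,
and to the condition
\begin{itemize}
\item[$(G_p)$] $b_j(X_U,\F_p)=o\big([Q:U]^{1/h}\big)$ as $[Q:U]\to\infty$,
for all $j\le i$.
\end{itemize}
\end{thm}

The gap is sharp: for every $h$ and $p$, the theorem becomes false if $o$
is replaced by $O$ (Example~\ref{ex:sharp}).

\subsection{A formula for the Dwyer--Fried sets}
Letting the prime vary, we recover the rational Betti numbers. ``Almost
all'' means all but finitely many.

\begin{thm}\label{thm:B}
For every virtually polycyclic group $Q$,
\[
\Omega^i_Q(X)=\{[\nu]\mid V^i(\nu,\Fb_p)\text{ is finite for infinitely
many primes }p\}.
\]
Here ``infinitely many'' may be replaced by ``almost all'', and in either
form $(J_p)$ may be replaced by $(B_p)$.
\end{thm}

\subsection{The range of the criteria}
The next two theorems are converses. They concern arbitrary finitely
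generated deck groups.

\begin{thm}\label{thm:C}
Let $Q$ be finitely generated and not virtually polycyclic. Take $i=k=1$.
\begin{enumerate}
\item For every prime $p$, with at most one exception, some $Q$-cover
satisfies exactly one of $(F_p)$ and $(B_p)$. Both $(B_p)$-forms of
Theorem~\ref{thm:B} fail for $Q$ as well.
\item If $Q$ is finitely presented and virtually torsion-free, the covers
in (1) can be taken over finite $2$-complexes.
\item If $Q$ is virtually solvable or contains a non-abelian free group
(for instance, if $Q$ is linear), then (1) also holds with $(J_p)$ in place
of $(B_p)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:D}
Let $Q$ be finitely generated. If $Q$ is virtually abelian, then
\eqref{eq:syz} holds for all $X$, $\nu$, and $i$. Otherwise it fails for
some $Q$-cover with $i=k=1$. The base of that cover can be taken to be a
finite $2$-complex if $Q$ is virtually polycyclic.
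\end{thm}

Two points remain unsettled. We do not know whether the hypothesis in
Theorem~\ref{thm:C}(3) can be dropped, or whether the exceptional prime
in~(1) ever occurs.

\subsection{Earlier work}
For abelian $Q$, the comparison of jump loci and supports behind
\eqref{eq:syz} holds over any algebraically closed field \cite{PS14}.
Jump loci for local systems of higher rank are used in \cite{LS} to bound
$\Sigma$-invariants, and profinite invariance of jump loci is studied in
\cite{Su}. For $Q=\Z$ and $i=1$, the dichotomy between bounded and linear
growth appears in Lackenby's paper \cite{La}. Growth in $p$-adic analytic
towers is studied in \cite{CE,BLLS}; the issue for us is whether such a
tower sees the homology of the infinite cover.

The algebra behind Theorem~\ref{thm:A} is due to Hall, Bergman, Roseblade,
and Jategaonkar. Proposition~\ref{prop:many}, on simple quotients of
modules, belongs to the subject of K.~A.~Brown's paper \cite{Br}. We claim
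no novelty for it, and include a proof by Roseblade's method.

For solvable groups, the module theory behind the converses is close to
work of Hall \cite{Ha59} and Wehrfritz \cite{We} on groups whose simple
modules are finite-dimensional. Our passage from arbitrary groups to linear
ones follows the strategy of Lubotzky and Mann \cite{LM}.

\subsection{Organization of the paper}
In \S\ref{sec:covers} we relate covers to modules. In \S\ref{sec:finite}
and \S\ref{sec:infinite} we study finite and infinite modules over
polycyclic groups, and in \S\ref{sec:criteria} we deduce
Theorems~\ref{thm:A} and~\ref{thm:B}. Theorem~\ref{thm:C} is proved in
\S\ref{sec:converse}, and Theorem~\ref{thm:D} in \S\ref{sec:complex}.

\section{Covers and modules}\label{sec:covers}

All modules are left modules, tensor products carry the diagonal action,
and $M_U$ denotes coinvariants.

\subsection{The Cartan--Leray spectral sequence}
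For a subgroup $U\le Q$ and a $\k U$-module $V$, there is a spectral sequence
\[
E^2_{s,t}=H_s\big(U,V\otimes H_t(X^\nu,\k)\big)\Rightarrow H_{s+t}(X^\nu/U,V).
\]
It gives the two estimates
\begin{align}
\dim H_j(X^\nu/U,V)&\le\sum_{t\le j}\dim E^2_{j-t,t},\label{eq:upper}\\
\dim E^2_{0,j}&\le\dim H_j(X^\nu/U,V)+\sum_{t<j}\dim E^2_{j+1-t,t}.
\label{eq:lower}
\end{align}
If $V$ is finite-dimensional, the dual of $(V\otimes M)_Q$ is $\Hom_Q(M,V^*)$.

\subsection{Realizing modules}
Let $Q$ be finitely generated. Fix a presentation $2$-complex $Y$ for $Q$
with finite $1$-skeleton, finite if $Q$ is finitely presented. Its
$Q$-cover $\widetilde Y$ is simply connected.

\begin{lemma}\label{lem:realize}
For each finitely generated $\Z Q$-module $M$ there are a $2$-complex $X_M$
with finite $1$-skeleton and an epimorphism $\nu\colon\pi_1(X_M)\surj Q$
such that
\[
H_1(X_M,V)\cong H_1(Q,V)\oplus(V\otimes M)_Q
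\]
for every $\Z Q$-module $V$. In particular,
\[
H_1(X_M^\nu,\k)\cong\k\otimes M,\qquad
b_1((X_M)_U,\k)=b_1(U,\k)+\dim(\k\otimes M)_U .
\]
If $Q$ and $M$ are finitely presented, $X_M$ can be taken finite.
\end{lemma}

\begin{proof}
Present $M$ on generators $e_1,\dots,e_m$. Wedge circles $a_1,\dots,a_m$
onto $Y$, and set $\nu(a_r)=1$. For each relation
$\sum_{r,g}n_{r,g}\,g e_r$, attach a $2$-cell along
$\prod_{r,g}\tilde g a_r^{n_{r,g}}\tilde g^{-1}$, where $\tilde g$ is a
loop in $Y$ representing $g$. The chain complex of $X_M^\nu$ is the direct
sum of that of $\widetilde Y$ and the presentation of $M$, placed in
degrees $2$ and $1$. For the last two formulas, take $V=\k Q$ and $V=\k[Q/U]$.
\end{proof}

\section{Finite modules over polycyclic groups}\label{sec:finite}

In this section and the next, $Q$ is virtually polycyclic of Hirsch length
$h$, and $p$ is a prime. We first show that a finite module contributes
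little to the spectral sequence.

\subsection{Classical results}
We use the following theorems.
\begin{itemize}
\item[(P1)] The ring $\Z Q$ is Noetherian \cite{Ha54}.
\item[(P2)] A finitely generated $\Z Q$-module has a free abelian subgroup
whose quotient is a torsion group involving only finitely many primes
\cite{Ha59}.
\item[(P3)] Simple $\F_pQ$-modules are finite \cite{Ro73}.
\item[(P4)] In a finitely generated $\F_pQ$-module, the submodules of finite
index intersect in zero \cite{Ja,Ro76}.
\item[(P5)] Let $Q$ be polycyclic, $A$ a free abelian normal subgroup, and
$M$ a finitely generated $\F_pQ$-module. There are a free
$\F_pA$-submodule $F\subseteq M$ and a nonzero $\lambda\in\F_pA$ such that
each element of $M/F$ is killed by a product of $Q$-conjugates of $\lambda$
\cite[Theorem C]{Ro73}.
\item[(P6)] Let a group act on $A=\Z^n$ so that all its subgroups of finite
index act irreducibly on $A\otimes\Q$. Then each nonzero invariant ideal
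of $\F_pA$ has finite index \cite{Be}.
\end{itemize}
We also use Mal'cev's theorem that an irreducible, virtually solvable linear
group is virtually abelian. For this and other standard facts on solvable
groups, see \cite{LR}.

\subsection{Admissible subgroups}
A finite module is \emph{unipotent} if all its composition factors are
trivial. Call a group \emph{admissible} if it has a finite series of normal
subgroups whose factors $A$ are free abelian of finite rank, with each
$A/pA$ unipotent. The last condition says that every group element acts on
$A$ with characteristic polynomial congruent to a power of $t-1$ modulo $p$.
Hence subgroups of finite index in an admissible group are admissible.

The group $Q$ has a subgroup of finite index with a normal series whose
factors $A$ are free abelian of finite rank. The common centralizer in that
subgroup of the finite groups $A/pA$ is admissible. Therefore every subgroup
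of finite index in $Q$ contains an admissible normal subgroup of $Q$ of
finite index.

\begin{lemma}\label{lem:vanish}
Let $Q_0$ be admissible and let $\k$ have characteristic $p$.
\begin{enumerate}
\item If $V\in\Irr(Q_0,\k)$ is nontrivial, then $H_*(Q_0,V)=0$.
\item Each finite $\F_pQ_0$-module is uniquely the direct sum of a unipotent
submodule and a submodule with no trivial composition factor.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Induct on the length of the series, and let $A$ be its lowest term.
Suppose $A$ acts nontrivially. By Clifford's theorem, $V$ is then a sum of
nontrivial simple $\k A$-modules. On each summand some $a-1$ acts
invertibly, while it acts as zero on homology. So $H_*(A,V)=0$.

If $A$ acts trivially, then $H_t(A,V)=\bigwedge^t(A/pA)\otimes V$ is an
iterated extension of copies of $V$. Hence $H_*(Q_0/A,H_t(A,V))=0$ by
induction. In both cases the Hochschild--Serre spectral sequence gives the
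claim.

(2) For a nontrivial simple module $S$, the groups
$\Ext^1(S,\F_p)=H_1(Q_0,S)^*$ and $\Ext^1(\F_p,S)=H_1(Q_0,S^*)^*$ vanish
by~(1). The splitting follows.
\end{proof}

\begin{lemma}\label{lem:small}
Let $W$ be a finite $\F_pQ$-module.
\begin{enumerate}
\item $H_*(Q,V\otimes W)=0$ for almost all $V\in\Irr(Q,\Fb_p)$.
\item For each $s$, $\dim H_s(U,W)$ is bounded over all $U\le Q$ of finite
index.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an admissible normal subgroup $Q_0$, of finite index $e$, acting
trivially on $W$. Only finitely many $V$ factor through $Q/Q_0$. Any other
$V$ restricts to a sum of nontrivial simple $Q_0$-modules, so
$H_*(Q_0,V\otimes W)=0$. This gives (1).

The group $U\cap Q_0$ is an iterated extension of $h$ copies of $\Z$, so
$\dim H_*(U\cap Q_0,W)\le2^h\dim W$. Using the bar resolution of
$U/(U\cap Q_0)$, we get $\dim H_s(U,W)\le e^s2^h\dim W$.
\end{proof}

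\section{Infinite modules over polycyclic groups}\label{sec:infinite}

We now show that an infinite module contributes a great deal. By (P1), an
infinite, finitely generated $\F_pQ$-module has a \emph{just infinite}
quotient: an infinite one whose nonzero submodules all have finite index.
Such a module has no nonzero finite submodule.

\subsection{Simple quotients}
The first lemma is a version of \cite[Theorem E]{Ro73}. The proof uses the
linear independence of $\ell$-power roots of unity, as in \cite{Si}.

\begin{lemma}\label{lem:point}
Let $Q$ act on $A=\Z^n$, $n\ge1$, through an abelian group, irreducibly on
$A\otimes\Q$. Let $0\ne\lambda\in\F_pA$. Then some maximal ideal of $\F_pA$
other than the augmentation ideal contains no conjugate of $\lambda$.
\end{lemma}

\begin{proof}
The image of $Q$ spans a number field, over which $A\otimes\Q$ has dimension
one. Embed this field in $\Q_\ell$ for an odd prime $\ell\ne p$. After
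rescaling, we get an injection $\iota\colon A\to\Z_\ell$ with dense image,
under which each $g\in Q$ acts as multiplication by a unit $u_g$.

Write $\lambda=\sum c_aa$, and choose $m$ so that the numbers $\iota(a)$
with $c_a\ne0$ are distinct modulo $\ell^m$. Let $\F_q=\F_p(\mu_\ell)$, let
$\ell^e$ be the exact power of $\ell$ dividing $q-1$, and let
$\zeta\in\Fb_p$ have order $\ell^{m+e}$. Then $\zeta$ has degree $\ell^m$
over $\F_q$, and $\zeta^{\ell^m}\in\F_q$. So powers of $\zeta$ whose
exponents are distinct modulo $\ell^m$ are linearly independent over
$\F_q$. Hence $\sum c_a\zeta^{u_g\iota(a)}\ne0$ for all $g$. Take the kernel
of the ring map $\F_pA\to\Fb_p$ given by $a\mapsto\zeta^{\iota(a)}$.
\end{proof}

\begin{lemma}\label{lem:unip}
If all finite quotients of a finitely generated $\F_pQ$-module $M$ are
unipotent, then $M$ is finite.
\end{lemma}

\begin{proof}
By (P3) and (P4), each simple subquotient of $M$ embeds in a finite quotient
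of $M$. So the hypothesis says that all simple subquotients are trivial, and
it passes to subquotients. It also survives restriction to a subgroup $Q_1$
of finite index, because a $Q_1$-submodule of finite index contains a
$Q$-submodule of finite index.

Induct on $h$, the case $h=0$ being clear. Suppose $M$ is infinite. Among the
nontrivial free abelian normal subgroups of polycyclic subgroups of finite
index, choose $A$ of least rank. Shrinking $Q$, we may assume that $Q$ is
polycyclic, that $A$ is normal, and that all subgroups of finite index act
irreducibly on $A\otimes\Q$. By Mal'cev's theorem we may also assume that $Q$
acts on $A$ through an abelian group. Now replace $M$ by a just infinite
quotient.

Let $P$ be maximal among the annihilators in $\F_pA$ of nonzero elements of
$M$, say $P=\operatorname{ann}(x)$. It is a prime ideal.

\smallskip\emph{Case 1: $P$ is a maximal ideal.}
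Then $\F_pA/P$ is finite, so $x$ is fixed by the subgroup $A^n$ of $n$-th
powers for some $n\ge1$. The fixed points of $A^n$ form a nonzero module over
$Q/A^n$. It is finite by induction, a contradiction.

\smallskip\emph{Case 2: $P$ is nonzero and not maximal.}
By (P6), the stabilizer $H$ of $P$ has infinite index in $Q$, and hence
smaller Hirsch length. Let $W=\F_pH\cdot x$. Every nonzero element of $gW$
has annihilator $gPg^{-1}$. For distinct cosets $gH$ these primes are
incomparable, so the sum of the subspaces $gW$ is direct. Thus
$\Ind_H^QW\subseteq M$.

If $T$ is a simple subquotient of $W$, then $\Ind_H^QT$ is a nonzero
subquotient of $M$, and so maps onto the trivial module. By Frobenius
reciprocity, $T$ is trivial. By induction $W$ is finite, although it contains
the infinite ring $\F_pA/P$. This is a contradiction.

\smallskip\emph{Case 3: $P=0$.}
Take $F$ and $\lambda$ from (P5). Since $M$ is torsion-free over $\F_pA$, we
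have $F\ne0$. Let $\m$ be the ideal given by Lemma~\ref{lem:point}. Then
$M_\m=F_\m$, so $\m M\ne M$. The ideal $\m$ has finitely many conjugates; let
$J$ be their intersection. The $Q$-module $M/JM$ is nonzero, so it maps onto
the trivial module. That module is killed both by $J$ and by the augmentation
ideal of $\F_pA$. These ideals are comaximal, a contradiction.
\end{proof}

\begin{prop}[cf.\ \cite{Br}]\label{prop:many}
An infinite, finitely generated $\F_pQ$-module $M$ has infinitely many
non-isomorphic simple quotients.
\end{prop}

\begin{proof}
Otherwise, by (P3), some admissible normal subgroup $Q_0$ of finite index
acts trivially on all of them. Let $\overline M$ be a finite quotient of $M$.
By uniqueness, the decomposition of $\overline M$ in
Lemma~\ref{lem:vanish}(2) is $Q$-invariant. If its second summand were
nonzero, it would have a simple quotient on which $Q_0$ acts nontrivially.
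So $\overline M$ is unipotent over $Q_0$. Every finite $Q_0$-quotient of $M$
is a quotient of such an $\overline M$. By Lemma~\ref{lem:unip}, $M$ is finite.
\end{proof}

\subsection{Growth of coinvariants}
The next lemma is a form of the Artin--Rees property studied in \cite{Ro76}.

\begin{lemma}\label{lem:AR}
Let $Q_0$ be admissible, let $I$ be the augmentation ideal of $\F_pQ_0$, and
let $N$ be a finitely generated $\F_pQ_0$-module with $IN=N$. Then
$H_*(Q_0,N)=0$.
\end{lemma}

\begin{proof}
Call a module \emph{locally unipotent} if its finitely generated submodules
are finite and unipotent. Let $E$ be an essential extension of such a module
$L$, and let $E'\subseteq E$ be finitely generated. By (P1), $E'\cap L$ is
finite and unipotent, and it is essential in $E'$. By (P4), some submodule of
finite index in $E'$ meets it trivially, and hence is zero. So $E'$ is finite,
and it is unipotent by Lemma~\ref{lem:vanish}(2). Thus $E$ is locally
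unipotent.

It follows that the minimal injective resolution of $\F_p$ consists of locally
unipotent modules. As $IN=N$, there is no nonzero map from $N$ to any of them.
Hence $H_s(Q_0,N)^*=\Ext^s(N,\F_p)=0$ for all $s$.
\end{proof}

\begin{prop}\label{prop:growth}
Let $M$ be an infinite, finitely generated $\F_pQ$-module. There are normal
subgroups $U_n$ of $Q$ and a constant $e$ such that, for all $n\ge0$,
\[
[Q:U_n]\le e\,p^{nh}\qquad\text{and}\qquad\dim M_{U_n}\ge p^n .
\]
\end{prop}

\begin{proof}
We may assume $M$ is just infinite. Choose an admissible normal subgroup
$Q_0$, of finite index, acting trivially on some simple quotient of $M$. It is
a Poincar\'e duality group of dimension $h$ \cite{Bi}. Replacing it by the
kernel of its orientation character, we have $H_h(Q_0,L)\cong L^{Q_0}$ for
every module $L$. Let $I$ be the augmentation ideal of $\F_pQ_0$. The
$Q$-submodules $I^mM$ have finite index, and $IM\ne M$.

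We claim that $I^{m+1}M\ne I^mM$ for all $m$. If not, $N=I^mM$ satisfies
$IN=N$, and $M/N$ is finite, nonzero, and unipotent over $Q_0$.
Lemma~\ref{lem:AR} gives
\[
M^{Q_0}\cong H_h(Q_0,M)\cong H_h(Q_0,M/N)\cong(M/N)^{Q_0}\ne0 .
\]
But $M^{Q_0}$ is a finitely generated module over $\F_p[Q/Q_0]$, so it is a
finite submodule of $M$. This contradiction proves the claim, and shows that
$\dim M/I^mM\ge m$.

Let $U_n$ be generated by the $p^n$-th powers in $Q_0$. The group $Q_0/U_n$
has a series of $h$ cyclic factors and exponent dividing $p^n$, so its order
is at most $p^{nh}$. Since $g^{p^n}-1=(g-1)^{p^n}$, the group $U_n$ acts
trivially on $M/I^{p^n}M$. Take $e=[Q:Q_0]$.
\end{proof}

\section{The finiteness criteria}\label{sec:criteria}

We can now compare the lowest infinite row of the spectral sequence with the
finite rows below it.

\subsection{Proofs of the criteria}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
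By (P1), the modules $M_t=H_t(X^\nu,\F_p)$ are finitely generated for
$t\le i$. If they are all finite, then \eqref{eq:upper} and
Lemma~\ref{lem:small} give $(J_p)$ and $(B_p)$. Clearly $(B_p)$ implies
$(G_p)$.

Suppose $(F_p)$ fails, and let $j\le i$ be least with $M_j$ infinite. We show
that $(J_p)$ and $(G_p)$ both fail.

For each simple quotient $S$ of $M_j$, choose $V\in\Irr(Q,\Fb_p)$ such that
$V^*$ is a quotient of $\Fb_p\otimes S$. Then $(V\otimes M_j)_Q\ne0$. The
annihilator of $V^*$ in $\F_pQ$ is that of $S$, so $V$ determines $S$. By
Proposition~\ref{prop:many}, we obtain infinitely many $V$. For almost all of
them the rows $t<j$ vanish, by Lemma~\ref{lem:small}(1), and then
\eqref{eq:lower} gives $H_j(X,V)\ne0$. So $(J_p)$ fails.

Next apply \eqref{eq:lower} with $V=\F_p$ to the subgroups $U_n$ given by
Proposition~\ref{prop:growth} for $M_j$. By Lemma~\ref{lem:small}(2), there is
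a constant $C$ with
\[
b_j(X_{U_n},\F_p)\ge p^n-C\ge e^{-1/h}[Q:U_n]^{1/h}-C .
\]
The indices $[Q:U_n]$ tend to infinity, because the Betti numbers do. So
$(G_p)$ fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For finite $Q$ all the conditions hold, so let $Q$ be infinite. By (P1) and
(P2), for almost all $p$ the localizations $H_j(X^\nu,\Z)\otimes\Z_{(p)}$,
$j\le i$, are free over $\Z_{(p)}$. For these primes, universal coefficients
give $b_j(X^\nu,\F_p)=b_j(X^\nu,\Q)$ for $j\le i$. Now apply
Theorem~\ref{thm:A}.
\end{proof}

\begin{corollary}
For $r=1,2$, let $N_r$ be a normal subgroup of a finitely generated group
$G_r$, with virtually polycyclic quotient. Suppose that an isomorphism of the
profinite completions of $G_1$ and $G_2$ matches the closures of $N_1$ and
$N_2$. Then, for every field $\k$, $b_1(N_1,\k)$ is finite if and only if
$b_1(N_2,\k)$ is finite.
\end{corollary}

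\begin{proof}
The subgroups of finite index containing $N_1$ correspond to those containing
$N_2$, and corresponding subgroups have the same mod $p$ first Betti number.
So $(B_p)$ in degree $1$ holds for both covers or for neither.
\end{proof}

\subsection{Examples}

\begin{example}\label{ex:heis}
Let $Q$ be the integral Heisenberg group, with central generator $z=[x,y]$,
and let $M=\Z Q/(z-2)$. This module is free of infinite rank over $\Z[1/2]$.
Thus the finite complex $X_M$ has a $Q$-cover with infinite first Betti number.

On each $V\in\Irr(Q,\C)$ the element $z$ acts as a scalar of determinant $1$,
so $(V\otimes M)_Q=0$. As $Q$ is nilpotent, $H_1(Q,V)=0$ unless $V$ is
trivial. Hence $V^1(\nu,\C)$ is a single point, and \eqref{eq:syz} fails. By
Theorem~\ref{thm:A}, $V^1(\nu,\Fb_p)$ is infinite for every odd $p$. It is
finite for $p=2$, since $M=2M$, so one good prime is not enough in
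Theorem~\ref{thm:B}.
\end{example}

\begin{example}\label{ex:sharp}
Choose distinct monic irreducible polynomials $f_1,\dots,f_h\in\F_p[s]$, with
$f_1=s$. Let the generators of $Q=\Z^h$ act on
$M=\F_p[s,f_1^{-1},\dots,f_h^{-1}]$ as multiplication by the $f_r$. This
module is cyclic and infinite, so $(F_p)$ fails in degree $1$ for the finite
complex $X_M$.

By Minkowski's theorem, a subgroup $U$ of index $N$ contains some $u\ne0$ with
all $|u_r|\le N^{1/h}$. The numerator of $\prod f_r^{u_r}-1$ is a nonzero
polynomial that kills $M_U$. Therefore
\[
b_1((X_M)_U,\F_p)=h+\dim M_U\le h+N^{1/h}\sum_r\deg f_r .
\]
\end{example}

\section{Beyond polycyclic groups}\label{sec:converse}

From now on $Q$ is any finitely generated group. We look for modules that its
finite quotients cannot detect.

\subsection{Hidden modules}

\begin{definition}
Let $\ell$ be a prime. A finitely generated $\Z Q$-module $M$ is
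\emph{$\ell$-hidden} if every finite quotient of $M$ is an $\ell$-group, while
$\k\otimes M\ne0$ for every field $\k$ of characteristic different from
$\ell$. It is \emph{hidden} if it is $\ell$-hidden for some $\ell$.
\end{definition}

A hidden module over a quotient of $Q$ is hidden over $Q$.

\begin{lemma}\label{lem:hidden}
Let $M$ be $\ell$-hidden and let $\operatorname{char}\k\ne\ell$. Then
$\Hom_Q(M,V)=0$ for every finite-dimensional $\k Q$-module $V$. In particular,
$\k\otimes M$ is infinite-dimensional.
\end{lemma}

\begin{proof}
A nonzero map $M\to V$, together with the action on $V$, is defined over a
finitely generated subring of $\k$. Enlarge this ring so that $\ell$ and one
nonzero coordinate of the map are invertible. Reducing modulo a maximal ideal
gives a nonzero map from $M$ to a finite module of order prime to $\ell$,
which is impossible.
\end{proof}

\begin{lemma}\label{lem:char}
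Suppose $Q$ has no hidden module. Let $H\le Q$, let $\ell$ be a prime, and let
$\chi\colon H\to\Z/\ell$ be a homomorphism. Then $\chi$ vanishes on $H\cap U$
for some normal subgroup $U$ of finite index in $Q$. If $H$ is finitely
generated, it is enough to assume that $Q$ has no finitely presented hidden
module.
\end{lemma}

\begin{proof}
Suppose not. Let $\zeta$ be a primitive complex $\ell$-th root of unity, let
$g\in H$ act on $\Z[\zeta]$ by $\zeta^{\chi(g)}$, and put
$M=\Ind_H^Q\Z[\zeta]$. This is a nonzero cyclic module, free over $\Z$, and it
is finitely presented if $H$ is finitely generated. On any finite quotient of
$M$, some $g\in H$ with $\chi(g)=1$ acts trivially. So $(\zeta-1)\Z[\zeta]$,
which contains $\ell$, maps to zero in that quotient. Thus $M$ is
$\ell$-hidden.
\end{proof}

The averaging elements in part (2) below play a role similar to that of the
idempotents used to construct simple modules over locally finite groups in
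\cite{FS}.

\begin{prop}\label{prop:nohidden}
Suppose $Q$ has no hidden module.
\begin{enumerate}
\item $Q$ is residually finite. No section of $Q$ is infinite elementary
abelian or quasicyclic, and $Q$ contains no non-abelian free group.
\item The finite subgroups of $Q$ have bounded order.
\item If $Q$ is virtually solvable, it is virtually polycyclic.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Applying Lemma~\ref{lem:char} to cyclic subgroups gives residual
finiteness. Since $Q$ has countably many subgroups of finite index, the lemma
also shows that each $\Hom(H,\Z/\ell)$ is countable. This excludes infinite
elementary abelian sections, and hence non-abelian free subgroups.

Let $B/B_0$ be a quasicyclic $\ell$-section, and $H/B_0$ its subgroup of order
$\ell$. For every $U$ of finite index, $B\cap U$ maps onto $B/B_0$. So
$H\cap U$ maps onto $H/B_0$, contrary to the lemma.

(2) Choose a descending sequence $U_j$ of normal subgroups of finite index,
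cofinal among all of them. If (2) fails, Sylow's theorem gives finite
$\ell_j$-subgroups $F_j$ of order greater than $2^j[Q:U_j]$, for $j\ge1$. We
may assume that the primes $\ell_j$ are all equal or pairwise distinct.
Replacing $F_j$ by $F_j\cap U_j$, we have $F_j\le U_j$ and $|F_j|>2^j$. Put
\[
\sigma_j=\sum_{g\in F_j}g,\qquad M=\Z Q\Big/\sum_{j\ge1}\Z Q\,\sigma_j .
\]
On a finite quotient of $M$, the group $U_j$ acts trivially for large $j$. The
relation $\sigma_j$ then shows that $|F_j|$ kills this quotient. So the
quotient is an $\ell_1$-group if the primes are equal, and zero otherwise.

If $\k\otimes M=0$, then $1\in\sum_{j\le n}\k Q\sigma_j$ for some $n$. By (1),
there is a finite quotient $\overline Q$ of $Q$ in which $F_1,\dots,F_n$
embed. Then
\[
|\overline Q|\le\sum_{j\le n}\dim\k\overline Q\sigma_j
=\sum_{j\le n}\frac{|\overline Q|}{|F_j|}<|\overline Q|,
\]
which is absurd. So $M$ is hidden, a contradiction.

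(3) Let $D_0$ be a solvable normal subgroup of finite index, with derived
series $D_r$. Assume inductively that $Q/D_r$ is virtually polycyclic. It is
then finitely presented, so $A=D_r/D_{r+1}$ is a finitely generated module
over it. By (P2), $A$ has a free abelian subgroup $F$ such that $A/F$ is a
torsion group involving finitely many primes. By (1), $F$ has finite rank, and
each primary component of $A/F$ has finite socle and no quasicyclic subgroup.
Hence $A/F$ is finite, and $Q/D_{r+1}$ is virtually polycyclic.
\end{proof}

\subsection{Bounded Betti numbers}
We need four further theorems.
\begin{itemize}
\item (Tate, \cite[IV.4.7]{Hu}.) If $P$ is a Sylow $p$-subgroup of a finite
group, and $N$ is a normal subgroup with $N\cap P$ inside the Frattini
subgroup $\Phi(P)$, then $N$ has a normal $p$-complement.
\item (\cite[Theorem 7.19]{DDMS}.) A pro-$p$ group of finite rank is linear
over $\Z_p$.
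\item (Tits \cite{Ti}.) A finitely generated linear group is virtually
solvable or contains a non-abelian free group.
\item (Zelmanov \cite{Ze}.) A residually finite group of finite exponent is
locally finite.
\end{itemize}

\begin{prop}\label{prop:bounded}
Suppose that for some prime $p$ and some $d$ we have $b_1(U,\F_p)\le d$ for
all $U\le Q$ of finite index. Suppose also that
\begin{enumerate}
\item $Q$ has no hidden module, or
\item $Q$ is virtually torsion-free and has no finitely presented hidden
module.
\end{enumerate}
Then $Q$ is virtually polycyclic.
\end{prop}

\begin{proof}
In both cases Lemma~\ref{lem:char} applies to finitely generated subgroups.
In particular, $Q$ embeds in its profinite completion $\widehat Q$.

Each $p$-subgroup of a finite quotient of $Q$ is an image of a subgroup of
finite index, so it is generated by $d$ elements. Thus a Sylow pro-$p$
subgroup $P$ of $\widehat Q$ has finite rank, and $\Phi(P)$ is open in $P$.
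Choose an open normal subgroup $N$ with $N\cap P\le\Phi(P)$. Apply Tate's
theorem in the quotients of $\widehat Q$ by open normal subgroups contained in
$N$. In the limit we get a closed normal subgroup $O$ of $\widehat Q$, of
order prime to $p$, with $N/O\cong N\cap P$. So $\widehat Q/O$ is linear over
$\Z_p$.

Put $K=Q\cap O$; then $Q/K$ is linear. An element $g\in K$ has order prime to
$p$ in every finite quotient of $Q$. If $g$ had infinite order, the surjection
$\langle g\rangle\to\Z/p$ would contradict Lemma~\ref{lem:char}. So $K$ is a
torsion group.

\smallskip\emph{Case (1).}
The group $Q/K$ has no hidden module. By Tits' theorem and
Proposition~\ref{prop:nohidden}(1),(3), it is virtually polycyclic. By
Proposition~\ref{prop:nohidden}(2), $K$ has finite exponent. It is therefore
locally finite by Zelmanov's theorem, and finite by the same proposition.

\smallskip\emph{Case (2).}
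Here $K$ is finite. Let $H\le Q$ be finitely generated. By
Lemma~\ref{lem:char}, $H_1(H,\F_p)$ is a quotient of $HU/U$ for some normal
$U$ of finite index, so $b_1(H,\F_p)\le d$. Hence neither $Q$ nor $Q/K$
contains a non-abelian free group. By Tits' theorem, $Q$ has a torsion-free
solvable subgroup $Q_1$ of finite index, whose abelian subgroups have rank at
most $d$.

We use three standard facts about solvable groups \cite{LR}. A torsion-free
one whose abelian subgroups have finite rank has finite rank. A finitely
generated one of finite rank is minimax. One whose abelian subgroups are all
finitely generated is polycyclic.

So if $Q_1$ is not polycyclic, it contains a torsion-free abelian minimax
group $A$ which is not finitely generated. Let $F\cong\Z^r$ be a subgroup of
$A$ of full rank. Then $A/F$ contains a quasicyclic $\ell$-group for some
$\ell$, whence $\dim A/\ell A<r$. By Lemma~\ref{lem:char}, $F\cap U\le\ell F$
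for some normal $U$ of finite index. Thus $(\Z/\ell)^r$ is a section of the
finite abelian group $A/(A\cap U)$, whose $\ell$-rank is at most
$\dim A/\ell A$. This is a contradiction.
\end{proof}

\subsection{The converse}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose first that $Q$ has an $\ell$-hidden module $M$, and let $p\ne\ell$. By
Lemmas~\ref{lem:realize} and~\ref{lem:hidden}, the covers $\widetilde Y\to Y$
and $X_M^\nu\to X_M$ have the same jump locus in degree $1$ over $\Fb_p$.
Their corresponding finite intermediate covers have the same mod $p$ first
Betti numbers. So each of $(J_p)$ and $(B_p)$ holds for both covers or for
neither. Yet $b_1(\widetilde Y)=0$ and $b_1(X_M^\nu)=\infty$, over $\F_p$ and
over $\Q$. Each criterion in question therefore fails for one of the two
covers.

Now suppose $Q$ has no hidden module. By Proposition~\ref{prop:bounded}(1),
the cover $\widetilde Y\to Y$ satisfies $(B_p)$ for no prime, although
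$\widetilde Y$ is simply connected. This completes part (1).

For part (2), argue in the same way with finitely presented hidden modules,
using Proposition~\ref{prop:bounded}(2). For part (3), the group $Q$ has a
hidden module by Proposition~\ref{prop:nohidden}(1),(3), so the first
paragraph applies.
\end{proof}

\section{Complex coefficients}\label{sec:complex}

We finish by determining the exact range of the original criterion
\eqref{eq:syz}.

\subsection{Virtually abelian covers}
Let $A$ be an abelian normal subgroup of finite index in $Q$. Apply
\eqref{eq:syz} to the $A$-cover $X^\nu\to X_A$. It shows that
$[\nu]\in\Omega^i_Q(X)$ if and only if just finitely many characters $\chi$ of
$A$ have
\[
H_j(X_A,\chi)\cong H_j(X,\Ind_A^Q\chi)\ne0\quad\text{for some }j\le i .
\]
Each $\Ind_A^Q\chi$ is semisimple, by Maschke's argument. Each
$V\in\Irr(Q,\C)$ occurs in it for at least one and at most finitely many
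$\chi$. So the condition above is equivalent to the finiteness of
$V^i(\nu,\C)$. This proves the first assertion of Theorem~\ref{thm:D}.

\subsection{All other covers}
The next theorem gives the remaining assertions, because the complexes $Y$ and
$X_M$ can be taken finite when $Q$ is virtually polycyclic, by (P1).

\begin{theorem}
Let $Q$ be finitely generated. If \eqref{eq:syz} holds in degree $1$ for $Y$
and for all the complexes $X_M$, then $Q$ is virtually abelian.
\end{theorem}

\begin{proof}
Applied to $Y$, the hypothesis says that $H_1(Q,V)\ne0$ for only finitely many
$V\in\Irr(Q,\C)$. Let $M$ be a finitely generated $\Z Q$-module with
$\Hom_Q(M,V)=0$ for all $V\in\Irr(Q,\C)$. By Lemma~\ref{lem:realize}, the jump
locus of $X_M$ is finite, so $\C\otimes M$ is finite-dimensional. Having no
simple quotient, it is zero. In summary,
\begin{equation}\label{eq:nak}
\Hom_Q(M,V)=0\text{ for all }V\in\Irr(Q,\C)\ \Longrightarrow\ \C\otimes M=0 .
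\end{equation}
By Lemma~\ref{lem:hidden}, $Q$ has no hidden module. So it contains no
non-abelian free group. By the theorems of Tits and Mal'cev, it acts on each
$V\in\Irr(Q,\C)$ through a virtually abelian group.

For normal subgroups $U$ of finite index, the numbers
\[
b_1(U,\C)=\sum_{V\in\Irr(Q/U,\C)}\dim V\cdot\dim H_1(Q,V)
\]
are bounded. Choose $Q_0$ among these subgroups with $b_1$ maximal, and let
$N$ be the kernel of $Q_0\to H_1(Q_0,\Q)$. If $U\le Q_0$ is another such
subgroup, the surjection $H_1(U,\Q)\to H_1(Q_0,\Q)$ is an isomorphism. Hence
$N\cap U$ has finite image in $H_1(U,\Z)$. It follows that $N$ has finite
image in every virtually abelian quotient of $Q$. In particular, $N$ acts
unitarily on each $V\in\Irr(Q,\C)$, for a suitable inner product.

Let $T\subset N$ be a finite symmetric set, and put
\[
a=\sum_{t\in T}t,\qquad c=|T|+1 .
\]
Then $c-a$ is invertible on each $V\in\Irr(Q,\C)$. Applying \eqref{eq:nak} to
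$M=\Z Q/\Z Q(c-a)$, we find that $c-a$ has a left inverse in $\C Q$. In the
Banach algebra $\ell^1(Q)$ its inverse is $\sum_{n\ge0}c^{-n-1}a^n$. All
coefficients in this series are non-negative, so its support is the whole
subgroup $\langle T\rangle$. That subgroup is therefore finite.

Thus $N$ is locally finite, and hence finite by
Proposition~\ref{prop:nohidden}(2). The finitely generated group $Q_0$ is
finite-by-abelian, so $Q$ is virtually abelian.
\end{proof}

\end{document}
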